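\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{geometry}

\title[Arc spaces of the curves $X^a=Y^b$]{Arc Spaces of the Curves $X^a=Y^b$: Point Counts, Rogers--Ramanujan Products, and Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\sq}{\mathsf q}
\newcommand{\sa}{\mathsf a}
\newcommand{\Fq}{\mathbb F_{\sq}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
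\newcommand{\bw}{\mathbf w}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\defn}{\textbf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\begin{abstract}
Rogers--Ramanujan identities occur in algebraic geometry in two ways: in Hilbert series of arc spaces, and in point counts on the curves $X^a=Y^b$ over finite fields. We show that the point counts are special values of a normalized arc Hilbert series. For all coprime $a,b>1$, we find a monomial basis, given by difference conditions, for the functions and differential forms on the reduced arc space of $X^a=Y^b$, twisted by any graded torsion-free module of rank one. Residues of the resulting Hilbert series count bounded cylindric partitions of every profile. They include the point counts of Huang, Jiang, and Oblomkov, and their normalized limits are all the characters of the minimal model $\mathcal W_a(a,a+b)$. The untwisted series interpolates the symmetrically colored HOMFLY--PT polynomials of the torus knot $T(a,b)$. As a consequence, the arc space carries a complex whose Euler characteristic is the Gukov--Manolescu series of this knot.
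\end{abstract}

\maketitle

\section{Introduction and statement of results}

Put $(x;q)_n:=\prod_{i=0}^{n-1}(1-xq^i)$, $(q)_n:=(q;q)_n$, and $\theta(x;q):=(x;q)_\infty(q/x;q)_\infty$. The Rogers--Ramanujan (RR) identities
\[
\sum_{n\geq0}\frac{q^{n^2}}{(q)_n}=\frac1{\theta(q;q^5)}
\qquad\text{and}\qquad
\sum_{n\geq0}\frac{q^{n^2+n}}{(q)_n}=\frac1{\theta(q^2;q^5)}
\]
compare partitions that obey difference conditions with modular infinite products. Algebraic geometry has produced them twice.

Bruschek, Mourtada, and Schepers \cite{BMS} found them in the \defn{arc space} of $X^2=0$, the scheme of power series solutions of that equation. There the difference conditions describe a monomial basis of the coordinate ring.

Huang, Jiang, and Oblomkov (HJO) \cite{HJO} found them by counting. Fix coprime $a,b>1$, and let $M_n^{a,b}(\Fq)$ consist of the commuting nilpotent $n\times n$ solutions of $X^a=Y^b$ over the field with $\sq$ elements. HJO conjectured that
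\begin{equation}\label{eq:HJO}
\sum_{n\geq0}\frac{|M_n^{a,b}(\Fq)|}{|\operatorname{GL}_n(\Fq)|}=\frac{P_{a,b}(q)}{(q)_\infty},\qquad q=\sq^{-1},
\end{equation}
for an explicit theta quotient $P_{a,b}$ of modulus $a+b$. For $a=2$ this comes down to an Andrews--Gordon identity. Lau and Ono \cite{LO} settled $a=3$. Huang, Lau, and Ono \cite{HLO} then proved every case, together with a finite form that counts lattices of rank $N$.

The two constructions use different schemes over different fields, and they are presented in \cite{LO} as separate mechanisms. In this paper we show that one object accounts for both the difference conditions and the point counts: the arc space of the curve $C\colon X^a=Y^b$ itself. The same object computes quantum invariants of the knot of $C$.

Throughout, $\sq=q^{-1}$, $\N=\{0,1,\dots\}$, $\Gamma=a\N+b\N$, and $\delta=(a-1)(b-1)/2$. Let
\[
\Omega:=\C[F_0,F_1,\dots]\otimes{\textstyle\bigwedge}[dF_0,dF_1,\dots]
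\]
be the algebra of differential forms on the space of series $F(z)=\sum_iF_iz^i$. Define $X_i,Y_i\in\Omega$ by
\[
\sum_{i\geq0}X_iz^i=F(z)^b,\qquad \sum_{i\geq0}Y_iz^i=F(z)^a,
\]
and let $\Omega_\Gamma$ be the subalgebra generated by all $X_i,Y_i,dX_i,dY_i$. Over a field, every arc on $C$ has the form $(F^b,F^a)$. Hence the $0$-forms in $\Omega_\Gamma$ are the coordinate ring of the \emph{reduced} arc space of $C$. Since $\Omega_\Gamma$ and $\Omega$ agree after inverting $Y_0$, the algebra $\Omega_\Gamma$ consists of the K\"ahler forms of that ring modulo torsion.

A \defn{$\Gamma$-module} is a nonempty set $\Delta\subset\Z$, bounded below, with $\Delta+\Gamma\subseteq\Delta$. These sets index the graded torsion-free modules of rank one on $C$. For $\Delta\subseteq\N$ we form the twist
\[
\Omega_\Delta:=\sum_{d\in\Delta}F_0^{\,d}\,\Omega_\Gamma .
\]
The case $\Delta=\N$ describes arcs on $C$ together with a lift of their center to the normalization. Give $F_i$ the weight $\tau q^i$ and $dF_i$ the weight $-A\tau q^i$, and let $H_\Delta(\tau,A,q)$ be the Hilbert series of $\Omega_\Delta$. Setting $A=0$ retains only the functions. We normalize by the Hilbert series of $\Omega$:
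\[
U(\tau):=\frac{(A\tau;q)_\infty}{(\tau;q)_\infty},\qquad
\Phi_\Delta(\tau,A,q):=\frac{H_\Delta(\tau,A,q)}{U(\tau)}.
\]

Let $\HH:=\{0,\frac12,1,\frac32,\dots\}$, and write $X_{i+1/2}:=dX_i$, and likewise for $Y$ and $F$. A \defn{superpartition} is a finite multiset in $\HH$ in which no non-integer is repeated. For $p\in\Z$ and $i\geq0$, put
\[
d_p:=\min\{d\in\Delta:\ d\equiv pb \!\!\pmod a\},\qquad c_{p,i}:=\frac{d_p+ib-d_{p+i}}a .
\]
The integers $c_{p,i}$ increase weakly with $i$, and they satisfy $c_{p,0}=0$ and $c_{p,i+a}=c_{p,i}+b$. The \defn{profile} $(c_{0,1},\dots,c_{a-1,1})$ of $\Delta$ is a weak composition of $b$, and every such composition occurs.

Our first theorem supplies the difference conditions.

\begin{theorem}\label{thm:basis}
Let $a,b>1$ be coprime, and let $\Delta\subseteq\N$ be a $\Gamma$-module. Then $\Omega_\Delta$ has a basis consisting of the monomials
\begin{equation}\label{eq:monomial}
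F_0^{\,d_p}\,X_{m_1}\cdots X_{m_j}\,Y_{n_1}\cdots Y_{n_K}\qquad(0\leq p<a,\ \ j,K\geq0),
\end{equation}
where $m_1\leq\dots\leq m_j$ and $n_1\leq\dots\leq n_K$ are superpartitions such that
\begin{align}
m_{i+a-1}&>\fl{m_i}+b&&(1\leq i\leq j-a+1),\tag{B1}\label{B1}\\
m_i&>c_{p,i}&&(1\leq i\leq\min(j,a-1)),\tag{B2}\label{B2}\\
n_i&\geq j&&(1\leq i\leq K).\tag{B3}\label{B3}
\end{align}
\end{theorem}

The second theorem recovers the products and the point counts. Define
\[
\Cyl_{\Delta,N}(q):=\sum_{\Delta\subseteq\Delta_1\subseteq\dots\subseteq\Delta_N}q^{|\Delta_1\setminus\Delta|+\dots+|\Delta_N\setminus\Delta|},
\]
where the $\Delta_i$ are $\Gamma$-modules. These chains are the \defn{cylindric partitions} \cite{GK} with boundary $\Delta$ and entries at most $N$. The choice $\Delta=\N$ gives the balanced ones of \cite{HLO}.

\begin{theorem}\label{thm:RR}
Let $\Delta\subseteq\N$ be a $\Gamma$-module, put $g:=|\N\setminus\Delta|$, and let $0<|q|<1$. Then $\Phi_\Delta$ continues meromorphically to all $\tau\in\C$, with these properties.

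\smallskip\noindent
(1) For every $N\geq0$,
\[
q^{\delta N^2+gN}\,\Phi_\Delta(q^{-N},0,q)=(q)_N\Cyl_{\Delta,N}(q).
\]

\noindent
(2) As $N\to\infty$, these values tend to
\[
\frac{(q^{a+b};q^{a+b})_\infty^{a-1}}{(q)_\infty^{a-1}}\prod_{0\leq i<l<a}\theta\bigl(q^{\,l-i+c_{i,l-i}};q^{a+b}\bigr).
\]

\noindent
(3) If $\sq$ is a prime power, then $\Phi_\N(\sq^N,0,\sq^{-1})$ is the number of $\Fq[[T^a,T^b]]$-submodules of $\Fq[[T]]^N$ that generate it over $\Fq[[T]]$. Moreover,
\[
\sum_{n\geq0}\frac{|M_n^{a,b}(\Fq)|}{|\operatorname{GL}_n(\Fq)|}=\frac1{(q)_\infty}\lim_{N\to\infty}q^{\delta N^2}\,\Phi_\N(q^{-N},0,q).
\]
\end{theorem}

As $\Delta$ varies, the products in (2) run through the normalized characters of all irreducible modules of $\mathcal W_a(a,a+b)$ (see \cite{FW}). The link in (3) goes both ways: by Proposition~\ref{prop:values}, the point counts determine $H_\N(\tau,0,q)$.

\begin{example}
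Take $(a,b)=(3,10)$ and $\Delta=\N$. Then $(d_0,d_1,d_2)=(0,1,2)$ and the profile is $(3,3,4)$. The limit in (2) is
\[
\frac{(q^{13};q^{13})_\infty^2}{(q)_\infty^2}\,\theta(q^4;q^{13})^2\,\theta(q^8;q^{13}),
\]
which is the product $P_{3,10}(q)$ of \cite{LO}.
\end{example}

For $\Delta=\Gamma$ the series is a knot invariant. Let $\mathcal P_N(\sa,\sq)$ be the reduced HOMFLY--PT polynomial of the torus knot $T(a,b)$, colored by the $N$th symmetric power. Its normalization is fixed in \eqref{eq:RJ}. The substitution $\sa=\sq^n$ gives the $\mathfrak{sl}_n$ invariant, and the trefoil has $\mathcal P_1=1+\sq^2-\sa\sq$.

\begin{theorem}\label{thm:knot}
Put $\sa=A/q$, and write $\Phi_\Gamma=\sum_{M\geq0}\varphi_M(A,q)\tau^M$.

\smallskip\noindent
(1) If $0<|q|<1$ and $A\notin q^\Z$, then $\Phi_\Gamma(q^{-N},A,q)=\mathcal P_N(\sa,\sq)$ for every $N\geq0$.

\smallskip\noindent
(2) The $\varphi_M$ are rational functions, and $\Phi_\Gamma$ is the large color expansion of $\mathcal P_N$. That is, for each $L$ there is a constant $e$ such that, for all $N$,
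\[
\mathcal P_N-\sum_{M<L}\varphi_M\,\sq^{NM}\in\sq^{NL-e}\,\Z[A][[\sq]].
\]

\noindent
(3) Let $\chi(M)$ be $1$ for $M\equiv0,a+b\pmod{ab}$, $-1$ for $M\equiv a,b\pmod{ab}$, and $0$ otherwise. Then
\[
H_\Gamma(\tau,q^{-1},q)=\sum_{M\geq0}\chi(M)\,\tau^Mq^{M(M-a-b)/(ab)}.
\]
\end{theorem}

Thus $\Phi_\Gamma$ arises from the colored HOMFLY--PT polynomials by turning $\sq^N$ into a variable. This is how the three-variable knot complement series is obtained for $T(2,b)$ in \cite{EGGKPS}. With $\tau=qx$, the partial theta function in (3) is the part of the \defn{Gukov--Manolescu series} $F_{T(a,b)}(x,q)$ with positive powers of $x$, up to a constant times a monomial \cite[Theorem~1.3]{GM}. The other part is determined by antisymmetry under $x\mapsto x^{-1}$. Gukov and Manolescu expect their series to be an Euler characteristic, and for torus knots the arc space provides a complex.

\begin{corollary}[A homological model]\label{cor:homology}
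The odd derivation $\partial$ of $\Omega$ with $\partial F(z)=0$ and $\partial\,dF(z)=zF(z)$ preserves $\Omega_\Gamma$ and has square zero. The homology of $(\Omega_\Gamma,\partial)$ is triply graded, with finite-dimensional pieces, and its Euler characteristic is the series in Theorem~\ref{thm:knot}\,(3).
\end{corollary}

\begin{example}
For the cusp $X^2=Y^3$ and $\Delta=\Gamma$, we have $F_0^{d_1}=X_0$. The functions on the reduced arc space have a basis of monomials in which the $X$-indices differ by at least $4$, and each $Y$-index is at least the number of nonzero $X$-indices. The Euler characteristic in Corollary~\ref{cor:homology} begins
\[
1-q^{-1}\tau^2-q^{-1}\tau^3+\tau^5+q\tau^6-q^4\tau^8-\cdots .
\]
\end{example}

\begin{remark}
We do not treat the nilpotent functions on the arc scheme of $C$. Nor do we reprove \eqref{eq:HJO}: the theorem of \cite{HLO} is an input to Theorem~\ref{thm:RR}\,(3), and it is used nowhere else.
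\end{remark}

\begin{remark}[Earlier work]
Dumanski, Feigin, Makedonskyi, and Makhlin \cite{DFMM} studied reduced arc spaces of normal toric varieties, whereas $C$ is not normal. Gorsky \cite{Gorsky} and Etingof, Gorsky, and Losev \cite{EGL} used Cherednik algebras to obtain $\mathcal P_N$ from differential forms on a finite-dimensional scheme of \emph{polynomial} solutions of $X^a=Y^b$, with one scheme for each $N$. Their work suggested Theorem~\ref{thm:knot}\,(1), and the differential $\partial$ is modeled on those of \cite{GORS}. For $\Delta=\Gamma$, the product in Theorem~\ref{thm:RR}\,(2) is already known as a limit of torus knot invariants \cite{Kanade}.
\end{remark}

\subsection*{New ideas}

As in the method of Feigin and Stoyanovsky \cite{FS}, we regard linear functionals on $\Omega$ as symmetric polynomials. Restricting a functional to $\Omega_\Delta$ means collecting its variables into clusters of sizes $b$ and $a$. This leads to the deformed power sums of Sergeev and Veselov \cite{SV}, whose theory uses Jack polynomials with a generic parameter $\alpha$. Our parameter is $\alpha=-a/b$. At this value Jack polynomials acquire poles, and $a$ clusters of size $b$ can be traded for $b$ clusters of size $a$.

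The first idea is to filter by the number of clusters of size $b$. In each graded piece we then need only Jack functions that satisfy \eqref{B1}. This is the admissibility condition of Feigin, Jimbo, Miwa, and Mukhin \cite{FJMM}, which Desrosiers, Lapointe, and Mathieu extended to anticommuting variables \cite{DLM2}. We show that these functions are regular in infinitely many variables and give independent functionals (Lemma~\ref{lem:jack}).

The second idea is that there are no others. A regular sequence forces \eqref{B1}, the Pieri rule forces \eqref{B2}, and the relation $aYX'=bXY'$ forces \eqref{B3} (Lemmas~\ref{lem:ideal} and~\ref{lem:quasi}).

The third idea is to write the Hilbert series as $a$ alternating sums (Proposition~\ref{prop:bosonic}). At $\tau=q^{-N}$ all of them have the same residue, a finite sum over a simplex. For large $N$ they are also the contributions of the $a$ corners of that simplex. The finite sum is both the Gessel--Krattenthaler formula for cylindric partitions and the Rosso--Jones formula for torus knots.

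Section~\ref{sec:jack} collects the facts on Jack superpolynomials that we use. Section~\ref{sec:proof} contains the proofs.

\section{The Desrosiers--Lapointe--Mathieu theory of Jack superpolynomials}\label{sec:jack}

A \defn{supervariable} is a pair $\bx=(x,\xi)$ of a commuting and an anticommuting variable. Put $\bx^n:=x^n$ and $\bx^{n+1/2}:=\xi x^n$ for $n\in\N$. We also write $\by=(y,\eta)$ and $\bw=(w,\omega)$. The algebra $\Lambda$ of symmetric functions in infinitely many supervariables is freely generated, as a supercommutative algebra, by the power sums $\mathsf p_m=\sum_i\bx_i^m$ with $0<m\in\HH$. It maps onto the algebra $\Lambda_j$ of symmetric polynomials in $j$ supervariables. Both are bigraded, by the degrees in the even and in the odd variables.

Superpartitions denoted by Greek letters are listed in \emph{decreasing} order and padded with zeros. We write $|\lambda|$ for the sum of the parts. Rounding each part gives two ordinary partitions $\fl\lambda$ and $\ce\lambda$, called $\lambda^*$ and $\lambda^\circledast$ in \cite{DLM1}. We write $\lambda\geq\sigma$ when both $\fl\lambda\geq\fl\sigma$ and $\ce\lambda\geq\ce\sigma$ in dominance order. The monomial symmetric functions $\mathsf m_\lambda$ form a basis of $\Lambda$. The elementary ones are $\mathsf e_n=\mathsf m_{(1^n)}$ and $\mathsf e_{n+1/2}=\mathsf m_{(1^n,1/2)}$.

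\subsection{Jack superpolynomials}

Parts (1)--(4) below are in \cite{DLM1}, and part (5) is in \cite[\S3]{DLM2}. Signs that come from ordering the odd variables play no role for us.

\begin{proposition}[Desrosiers--Lapointe--Mathieu]\label{prop:DLM}
Over $\mathbb Q(\alpha)$ there is a basis $P_\lambda=\mathsf m_\lambda+\sum_{\sigma<\lambda}u_{\lambda\sigma}\mathsf m_\sigma$ of $\Lambda$ with the following properties.

\smallskip\noindent
(1) Put $Q_\lambda:=\nu_\lambda P_\lambda$, where $\nu_\lambda$ is a power of $\alpha$ times
\[
\prod_s\frac{1+\leg_{\fl\lambda}(s)+\alpha\arm_{\ce\lambda}(s)}{\leg_{\ce\lambda}(s)+\alpha(1+\arm_{\fl\lambda}(s))}.
\]
Here $s$ runs over the cells of $\fl\lambda$ whose row and column do not both meet $\ce\lambda/\fl\lambda$. Then
\[
\prod_{i,k}(1-x_iw_k-\xi_i\omega_k)^{-1/\alpha}=\sum_\lambda\pm Q_\lambda(\bx)P_\lambda(\bw).
\]

\noindent
(2) If $P_\lambda$ occurs in $P_{(m)}P_\sigma$, then $\fl\lambda/\fl\sigma$ and $\ce\lambda/\ce\sigma$ are horizontal strips. If it occurs in $\mathsf e_mP_\sigma$, then both are vertical strips.

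\smallskip\noindent
(3) In $j$ supervariables, $w_1\cdots w_j\,P_\lambda(\bw)=P_{\lambda+(1^j)}(\bw)$ whenever $\lambda_{j+1}=0$.

\smallskip\noindent
(4) The $P_\lambda$ with $\lambda_{j+1}=0$ form a basis of $\Lambda_j$, and the others vanish in $\Lambda_j$.

\smallskip\noindent
(5) There are two operators on $\Lambda_j$, polynomial in $\alpha$ and in a variable $u$, for which $P_\lambda$ is an eigenvector with respective eigenvalues $\varepsilon_{\fl\lambda}$ and $\varepsilon_{\ce\lambda}$. Here $\varepsilon_\pi:=\prod_{i=1}^j(u+\alpha\pi_i+1-i)$.
\end{proposition}

\subsection{Two kinds of variables}

Following \cite{SV}, define a homomorphism on $\Lambda$ by
\[
\rho_{j,K}(\mathsf p_m):=\sum_{i=1}^j\bx_i^m-\alpha\sum_{i=1}^K\by_i^m .
\]
The logarithm of the kernel in Proposition~\ref{prop:DLM}\,(1) is linear in the $\mathsf p_m(\bx)$. Therefore
\begin{equation}\label{eq:kernel}
\prod_k\Bigl(\prod_{i=1}^j(1-x_iw_k-\xi_i\omega_k)^{-1/\alpha}\prod_{i=1}^K(1-y_iw_k-\eta_i\omega_k)\Bigr)=\sum_\lambda\pm\rho_{j,K}(Q_\lambda)\,P_\lambda(\bw).
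\end{equation}

\begin{lemma}\label{lem:hook}
Suppose that $\bx_1^{u_1}\cdots\bx_j^{u_j}\by_1^{v_1}\cdots\by_K^{v_K}$ occurs in $\rho_{j,K}(Q_\lambda)$. Then $\lambda_{j+1}\leq K$, and
\[
u_1+\dots+u_i\geq\sum_{r=j-i+1}^{j}(\lambda_r-K)\qquad(1\leq i\leq j).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, $P_\lambda$ occurs in $Q_{(u_1)}\cdots Q_{(u_j)}\mathsf e_{v_1}\cdots\mathsf e_{v_K}$. Multiply out from the right using Proposition~\ref{prop:DLM}\,(2). We get a chain $\sigma^{(0)}\subseteq\dots\subseteq\sigma^{(j)}=\lambda$ in which $\sigma^{(0)}$ is a union of $K$ vertical strips and each step adds a horizontal strip. Hence $\sigma^{(r)}_{r+1}\leq K$ for all $r$. Both claims follow, since $u_1+\dots+u_i=|\lambda|-|\sigma^{(j-i)}|$.
\end{proof}

The \defn{initial exponent} of a nonzero polynomial in $\bx_1,\dots,\bx_j,\by_1,\dots,\by_K$ is its lexicographically \emph{least} exponent vector $(u;v)$. By triangularity, the initial exponent of $P_\lambda(\bx_1,\dots,\bx_j)$ is $(\lambda_j,\dots,\lambda_1)$.

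\section{Proof of the main theorems}\label{sec:proof}

We prove Theorem~\ref{thm:basis} in \S\ref{sub:dual}--\S\ref{sub:basis}. We sum the Hilbert series in \S\ref{sub:bosonic}--\S\ref{sub:values}, and we deduce the other results in \S\ref{sub:RR}--\S\ref{sub:knot}. From now on $\alpha=-a/b$, except when we examine poles in $\alpha$.

\subsection{Functionals on the arc algebra}\label{sub:dual}

Let $\mathbf F(\bz):=\sum_{m\in\HH}\bz^mF_m$, and define $\mathbf X$ and $\mathbf Y$ in the same way. These series are even, and $\mathbf X=\mathbf F^b$ and $\mathbf Y=\mathbf F^a$. Let $\Omega^{(M)}$ be the part of $\Omega$ of degree $M$ in $\tau$. For $f\in\Lambda$, define a linear functional $\phi_f$ on $\Omega^{(M)}$, applied coefficientwise, by
\[
\phi_f\bigl(\mathbf F(\bz_1)\cdots\mathbf F(\bz_M)\bigr)=f\big|_{\mathsf p_m=\frac1b\sum_i\bz_i^m}.
\]
Every functional in the graded dual of $\Omega^{(M)}$ has this form, because power sums generate $\Lambda_M$. Now set $d$ of the $\bz_i$ equal to zero, and collect the rest into $j$ groups of $b$ equal variables and $K$ groups of $a$. This gives
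\begin{equation}\label{eq:pairing}
\phi_f\bigl(F_0^{\,d}\,\mathbf X(\bx_1)\cdots\mathbf X(\bx_j)\,\mathbf Y(\by_1)\cdots\mathbf Y(\by_K)\bigr)=\rho_{j,K}(f)
\qquad(M=d+bj+aK).
\end{equation}

The next lemma produces the functionals that we need.

\begin{lemma}\label{lem:jack}
Let $m=(m_1\leq\dots\leq m_j)$ be a superpartition satisfying \eqref{B1}, with zero parts allowed. Let $K\geq0$, and let $\kappa$ have parts $m_i+K$.

\smallskip\noindent
(1) The functional $[P_\kappa]$ on $\Lambda_j$ that extracts the coefficient of $P_\kappa$ has no pole at $\alpha=-a/b$. Neither does $Q_\kappa\in\Lambda$.

\smallskip\noindent
(2) If $1\leq i\leq j$ and $0\leq L<m_i+K$, then $\rho_{j-i,L}(Q_\kappa)=0$.

\smallskip\noindent
(3) The initial exponent of $\rho_{j,K}(Q_\kappa)$ is $(m;j,\dots,j)$.
\end{lemma}

\begin{proof}
(1) Put $t_\sigma:=[P_\kappa]\mathsf m_\sigma$. Then $t_\kappa=1$, and $t_\sigma=0$ unless $\sigma\geq\kappa$. The operators of Proposition~\ref{prop:DLM}\,(5) are triangular on the $\mathsf m_\sigma$. Apply $[P_\kappa]$ to their values on $\mathsf m_\sigma$. This expresses $(\varepsilon_{\fl\kappa}-\varepsilon_{\fl\sigma})t_\sigma$ and $(\varepsilon_{\ce\kappa}-\varepsilon_{\ce\sigma})t_\sigma$ as combinations of the $t_\pi$ with $\pi<\sigma$, with polynomial coefficients. So it suffices to show that one of these two differences is nonzero at $\alpha=-a/b$ when $\sigma>\kappa$.

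Let $(\lambda,\pi)$ be one of the pairs $(\fl\kappa,\fl\sigma)$, $(\ce\kappa,\ce\sigma)$ for which $\pi>\lambda$. By \eqref{B1}, we have $\lambda_i-\lambda_{i+a}\geq b$ for $i\leq j-a$. Suppose that $\varepsilon_\lambda=\varepsilon_\pi$, so that the multisets $\{a\lambda_i+bi\}$ and $\{a\pi_i+bi\}$ agree. At the first index $i$ where $\lambda$ and $\pi$ differ we have $\pi_i>\lambda_i$, and $a\pi_i+bi=a\lambda_k+bk$ for some $k\geq i$. Coprimality gives $k=i+at$, and then $\pi_i=\lambda_k+bt\leq\lambda_i$. This is a contradiction.

Finally, $\pm Q_\kappa$ is obtained by applying $[P_\kappa]$ to the kernel of Proposition~\ref{prop:DLM}\,(1) in $\bw_1,\dots,\bw_j$. That kernel is regular for $\alpha\neq0$.

(2) Since $\kappa_{j-i+1}=m_i+K>L$, this follows from Lemma~\ref{lem:hook}.

(3) Let $(u;v)$ be an exponent of $\rho_{j,K}(Q_\kappa)$. Lemma~\ref{lem:hook} gives $u_1+\dots+u_i\geq m_1+\dots+m_i$ for all $i$, so $u\geq m$ lexicographically. Taking $j$ supervariables $\bw_k$ in \eqref{eq:kernel} shows that every $v_i\leq j$. If $u=m$, then $\sum_iv_i=jK$ by homogeneity, and so $v=(j,\dots,j)$.

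It remains to see that this exponent occurs. The coefficient of $(y_1\cdots y_K)^j$ on the left of \eqref{eq:kernel} is $\pm(w_1\cdots w_j)^K$ times the kernel for $K=0$. By Proposition~\ref{prop:DLM}\,(3), its coefficient in $\rho_{j,K}(Q_\kappa)$ is therefore $\pm Q_\mu(\bx)$, where $\mu$ is $m$ in decreasing order. So the coefficient in question is $\pm\nu_\mu$, which is finite by (1).

A numerator factor of $\nu_\mu$ vanishes at a cell $s=(i,k)$ only if $1+\leg_{\fl\mu}(s)=at$ and $\arm_{\ce\mu}(s)=bt$ for some $t\geq1$. In that case $\fl{\mu_{i+t(a-1)}}\geq\fl{\mu_{i+at-1}}\geq k$. Applying \eqref{B1} $t$ times gives $\mu_i>k+bt$, so the arm exceeds $bt$. Hence $\nu_\mu\neq0$.
\end{proof}

\subsection{The relations}

For $i\geq1$ and $c\geq0$, consider the ideal $I_{i,c}:=\rho_{i,0}(\ker\rho_{0,c})$ of $\Lambda_i$.

\begin{lemma}\label{lem:ideal}
Let $(m_1\leq\dots\leq m_i)$ be the initial exponent of a nonzero element of $I_{i,c}$.

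\smallskip\noindent
(1) If $i<a$, then $m_i>c$.

\smallskip\noindent
(2) If $(i,c)=(a,b)$, then $m_a>\fl{m_1}+b$.
\end{lemma}

\begin{proof}
The $Q_{(m)}$ with $m>0$ generate $\Lambda$ freely, and $\rho_{0,c}(Q_{(m)})=\pm\mathsf e_m(\by)$ by \eqref{eq:kernel}. These images vanish for $m>c$. The remaining ones are the elementary symmetric polynomials in $c$ variables and their differentials, so they satisfy no relations. Hence $I_{i,c}$ is generated by the $Q_{(m)}$ with $m>c$.

(1) For $i<a$ the condition \eqref{B1} is empty. By Lemma~\ref{lem:jack}\,(1), the $P_\lambda$ therefore remain a basis of $\Lambda_i$ at $\alpha=-a/b$. A horizontal strip with more than $c$ cells meets a column beyond the $c$th. So $I_{i,c}$ lies in the span of the $P_\lambda$ with $\lambda_1>c$, and the claim follows.

(2) Call a superpartition $m$ with $a$ parts \emph{narrow} if $m_a\leq\fl{m_1}+b$. By Lemma~\ref{lem:jack} with $K=0$, every $m$ that is not narrow is an initial exponent of $I_{a,b}$. So it is enough to show, in each bidegree, that $\dim\Lambda_a/I_{a,b}$ is at least the number of narrow $m$.

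Write $G(w)=\prod_{i=1}^a(1-x_iw)^{b/a}=\sum_rG_rw^r$ and $\partial_i=\partial/\partial x_i$. Up to sign, the generators of $I_{a,b}$ are $G_r$ and $\sum_i\xi_i\partial_iG_r$ for $r>b$. Let $\mathfrak j\subset\C[x_1,\dots,x_a]$ be the ideal generated by the $\partial_iG_{b+1}$. We have
\[
rG_r=\sum_ix_i\partial_iG_r,\qquad\partial_iG_{r+1}=x_i\partial_iG_r-\tfrac baG_r .
\]
These identities show that $G_r$ and $\partial_iG_r$ lie in $\mathfrak j$ for all $r>b$, and also that $\sum_i\partial_iG_{b+1}=0$. In particular, $\Lambda_a/I_{a,b}$ maps onto the $S_a$-invariants of $(\C[x]/\mathfrak j)\otimes\bigwedge[\xi]$.

At a zero of $\mathfrak j$ the series $G$ is a polynomial. Every nonzero value among the $x_i$ then has multiplicity divisible by $a$, and so $x_1=\dots=x_a$. Thus $\mathfrak j$ has height at least $a-1$. Its generators therefore span a copy of the standard representation in degree $b$, and $a-1$ of them form a regular sequence. By the Koszul resolution, the graded trace of $\pi\in S_a$ on $\C[x]/\mathfrak j$ is
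\[
\frac1{1-q^b}\cdot\frac{\det(1-q^b\pi\mid\C^a)}{\det(1-q\pi\mid\C^a)}.
\]
The second factor is the graded trace on $\C[x]/(x_1^b,\dots,x_a^b)$. Hence the invariants above are counted by $1/(1-q^b)$ times the generating function of superpartitions with $a$ parts, all less than $b$.

This is also the generating function of the narrow superpartitions. Indeed, the map $m\mapsto(m_2,\dots,m_a,m_1+b)$ is a bijection from all narrow ones onto those with largest part at least $b$, and every $m$ with $m_a<b$ is narrow.
\end{proof}

Call a polynomial $h(\bx,\by)$ \defn{quasi-invariant} if $(a\partial_x-b\partial_y)h$ and $(a\partial_\xi-b\partial_\eta)h$ vanish at $\bx=\by$. The polynomials $\bx^m+\frac ab\by^m$ have this property. Hence so does every $\rho_{j,K}(f)$, in each pair $(\bx_i,\by_k)$.

\begin{lemma}\label{lem:quasi}
Let $h(\bx,\by)$ be quasi-invariant and divisible by $y^v$, with all $\bx$-exponents at least $m$. If $am\neq bv$, then the coefficient of $\bx^m$ in $h$ is divisible by $y^{v+1}$.
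\end{lemma}

\begin{proof}
Suppose not, and take a bihomogeneous component of $h$ that contains an offending term. It is quasi-invariant and has the form $x^{\fl m}y^vh_0(\xi,\eta)$. The odd condition rules out $h_0=\xi\eta$, and it leaves only multiples of $1$ and of $b\xi+a\eta$. In both cases there is a term free of $\xi$, so $m$ is an integer. The even condition now reads $(am-bv)h_0(\xi,\xi)=0$, which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basis}}\label{sub:basis}

First note that \eqref{B1} and \eqref{B2} imply
\begin{equation}\label{eq:allB2}
m_i>c_{p,i}\qquad(1\leq i\leq j).
\end{equation}
Indeed, for $i\geq a$, induction gives $m_i>\fl{m_{i-a+1}}+b\geq c_{p,i-a}+b=c_{p,i}$.

Fix $M$. For each $j\geq0$ with $M-bj\in\Delta$, there are unique $p$ modulo $a$ and $K\geq0$ with $M=d_p+bj+aK$. Replacing $j$ by $j-i$ replaces $(p,K)$ by $(p+i,K+c_{p,i})$. Since $F_0^a=Y_0$, the monomials \eqref{eq:monomial} of degree $M$, with no conditions imposed, span $\Omega_\Delta\cap\Omega^{(M)}$.

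Order these monomials first by $j$, and then lexicographically by $(m;n)$. Those that are not linear combinations of earlier ones form a basis, and we call them \emph{standard}. By \eqref{eq:pairing}, the monomial \eqref{eq:monomial} is standard exactly when some bihomogeneous $f\in\Lambda$ satisfies
\begin{equation}\label{eq:standard}
\rho_{j-i,K+c_{p,i}}(f)=0\ \ (1\leq i\leq j),\qquad\rho_{j,K}(f)\text{ has initial exponent }(m;n).
\end{equation}

Suppose that \eqref{B1}--\eqref{B3} hold. Choose a bihomogeneous $f_1\in\Lambda$ for which $\rho_{0,K}(f_1)$ is the monomial symmetric polynomial with parts $n_i-j$. Then $\rho_{j,K}(f_1)$ has initial exponent $(0;n_1-j,\dots,n_K-j)$. By Lemma~\ref{lem:jack} and \eqref{eq:allB2}, the product $f=Q_\kappa f_1$ satisfies \eqref{eq:standard}.

Conversely, suppose that $f$ satisfies \eqref{eq:standard}. Let $i\leq\min(j,a-1)$, and let $Z$ be the monomial \eqref{eq:monomial} with $F_0^{d_p}X_{m_1}\cdots X_{m_i}$ deleted. The functional $\phi_f(\,\cdot\,Z)$ on $\Omega^{(d_p+bi)}$ equals $\phi_{f'}$ for some $f'$. By \eqref{eq:standard}, we have $\rho_{0,c_{p,i}}(f')=0$, and $\rho_{i,0}(f')$ has initial exponent $(m_1,\dots,m_i)$. Lemma~\ref{lem:ideal}\,(1) gives \eqref{B2}. If we delete $X_{m_i}\cdots X_{m_{i+a-1}}$ instead, the same argument on $\Omega^{(ab)}$ and Lemma~\ref{lem:ideal}\,(2) give \eqref{B1}.

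For \eqref{B3}, let $K\geq1$, and let $r_i$ be the coefficient of $\bx_1^{m_1}\cdots\bx_i^{m_i}$ in $\rho_{j,K}(f)$. We claim that $y_1^i$ divides $r_i$, which is clear for $i=0$. The polynomial $r_{i-1}$ is quasi-invariant in $(\bx_i,\by_1)$, and its $\bx_i$-exponents are at least $m_i$. So Lemma~\ref{lem:quasi}, applied to each coefficient in the other variables, gives the inductive step unless $am_i=b(i-1)$. In that case $i-1=at$ and $m_i=bt=c_{p,at}\leq c_{p,i}$, contrary to \eqref{eq:allB2}. The claim for $i=j$ gives $n_1\geq j$. \qed

\subsection{An alternating sum for the Hilbert series}\label{sub:bosonic}

Define
\[
h_n:=\prod_{i=1}^n\frac{A-q^i}{1-q^i}\quad(n\geq0),\qquad h_n:=0\quad(n<0).
\]
For $\bk=(k_0,\dots,k_{a-1})\in\Z^a$, put $|\bk|:=\sum_ik_i$. Let $\sgn(\bk)$ be the sign of the map $i\mapsto i-k_i$ on $\Z/a\Z$ if it is a permutation, and $0$ otherwise. Put
\[
E(\bk):=\frac1a\sum_{i=0}^{a-1}\Bigl(b\binom{k_i}2-d_ik_i\Bigr).
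\]

\begin{proposition}\label{prop:bosonic}
The Hilbert series of $\Omega_\Delta$ is
\[
H_\Delta=\sum_{p=0}^{a-1}\sum_{j\geq0}\tau^{d_p+bj}B_{p,j}\,U(\tau^aq^j),\qquad
B_{p,j}:=\sum_{\substack{|\bk|=0\\k_p=-j}}\sgn(\bk)\,q^{E(\bk)}\prod_{i\neq p}h_{k_i}.
\]
\end{proposition}

Formulas of this kind for ordinary admissible partitions go back to \cite{FJLMM}.

\begin{proof}
Set $\wt(s)=q^s$ and $\wt(s+\frac12)=-Aq^s$ for $s\in\N$. In Theorem~\ref{thm:basis} the $Y$'s contribute $U(\tau^aq^j)$. So we must show that $B_{p,j}$ is the total weight of the superpartitions $m$ with $j$ parts that satisfy \eqref{B1} and \eqref{B2}.

Put $r=a-1$ and $s^+:=\fl s+b+\frac12$, so that \eqref{B1} reads $m_{i+r}\geq m_i^+$. For $\beta_1\leq\dots\leq\beta_r\leq\beta_1^+$ in $\HH$, let $B(\beta)$ be the sum of $x^j\prod_i\wt(m_i)$ over all $j$ and all $m$ with \eqref{B1} and $m_i\geq\beta_i$ for $i\leq\min(j,r)$. Suppose that exactly $l$ of the $\beta_i$ equal $s:=\beta_1$. Removing the parts equal to $s$ gives
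\begin{equation}\label{eq:rec}
B(\beta)=\sum_t\bigl(x\wt(s)\bigr)^t\,B\bigl((s+\tfrac12)^{l-t},\beta_{l+1},\dots,\beta_r,(s^+)^t\bigr).
\end{equation}
Exponents inside $B$ denote repetition. The sum runs over $0\leq t\leq l$ if $s\in\N$, and over $0\leq t\leq1$ otherwise. By induction on $j$, this recursion has only one solution with constant term $1$ in $x$ whose other coefficients tend to $0$ $q$-adically as $\beta_1\to\infty$.

We construct such a solution. Define a linear functional on power series in $z_1,\dots,z_r$ by
\[
\mathcal L(z_1^{k_1}\cdots z_r^{k_r}):=(-x)^{j}\sgn(\bk)\,q^{\frac b{2a}\sum_{i=0}^r((i-k_i)^2-i^2)},\qquad j=-k_0:=k_1+\dots+k_r .
\]
It has two properties:
\begin{enumerate}
\item[(i)] $\mathcal L(z_{i+1}f)=0$ if $f$ is symmetric in $z_i$ and $z_{i+1}$, where $1\leq i<r$;
\item[(ii)] $\mathcal L\bigl(z_1f(z_1,\dots,z_r)\bigr)=x\,\mathcal L\bigl(f(q^bz_r,z_1,\dots,z_{r-1})\bigr)$.
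\end{enumerate}
Property (i) holds because $\mathcal L$ changes sign when $i-k_i$ and $i+1-k_{i+1}$ are exchanged. For (ii), take $f=z_1^{k_1}\cdots z_r^{k_r}$, of degree $j$. The vectors $(i-k_i)_i$ belonging to the two sides are
\[
v=(j+1,\,-k_1,\,2-k_2,\dots,r-k_r),\qquad v'=(j,\,1-k_2,\dots,r-1-k_r,\,r-k_1).
\]
Modulo $a$, we pass from $v'$ to $v$ by adding $1$ to each entry and cycling the last $r$ entries. So the signs differ by $(-1)^r(-1)^{r-1}=-1$. Also $\sum_iv_i^2-\sum_iv_i'^2=2ak_1$. This proves (ii).

For $s\in\HH$, let
\[
D_s(z):=\prod_{\substack{t\geq s\\t\in\N}}(1+\wt(t)z)\prod_{\substack{t\geq s\\t\in\HH\setminus\N}}(1-\wt(t)z)^{-1},
\]
so that $D_s(q^bz)=D_{s+b}(z)$. We claim that $\mathcal L(\prod_iD_{\beta_i}(z_i))$ satisfies \eqref{eq:rec}. Write $w=\wt(s)$, and let $\Pi$ be the product with each of $\beta_1,\dots,\beta_l$ replaced by $s+\frac12$. It is symmetric in $z_1,\dots,z_l$.

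If $s\in\N$, expand $\prod_{i\leq l}(1+wz_i)\,\Pi$. By (i), only the terms $w^tz_1\cdots z_t\Pi$ survive. Applying (ii) $t$ times gives the $t$th term of \eqref{eq:rec}.

If $s\notin\N$, the product is $\prod_{i\leq l}(1-wz_i)^{-1}\Pi$. By (i), we may drop the factors with $i=l,l-1,\dots,2$ in turn. What remains is $\Pi+wz_1(1-wz_1)^{-1}\Pi$, and (ii) gives \eqref{eq:rec}.

The two boundary conditions clearly hold, so $B(\beta)=\mathcal L(\prod_iD_{\beta_i}(z_i))$. Now take $\beta_i=c_{p,i}+\frac12$. The $q$-binomial theorem gives $D_{c+1/2}(z)=\sum_n(-q^cz)^nh_n$ for $c\in\N$. For $|\bk|=0$ we have
\[
\frac b{2a}\sum_i\bigl((i-k_i)^2-i^2\bigr)+\sum_ic_{p,i}k_i=\frac1a\sum_i\Bigl(b\binom{k_i}2-d_{p+i}k_i\Bigr).
\]
Rotating the indices by $p$ does not change $\sgn$, and it shows that the coefficient of $x^j$ in $B(\beta)$ is $B_{p,j}$.
\end{proof}

\subsection{The values at $\tau=q^{-N}$}\label{sub:values}

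Define the finite sum
\begin{equation}\label{eq:W}
W_N:=\sum_{\bk\in\N^a,\ |\bk|=aN}\sgn(\bk)\,q^{E(\bk)-\frac ba\binom{aN}2}\prod_{i=0}^{a-1}h_{k_i}.
\end{equation}
We say that a sequence in $\Z[A]((\sq))$ has \defn{expansion} $\sum_M\varphi_M\tau^M$ if it satisfies the estimate in Theorem~\ref{thm:knot}\,(2). A sequence has at most one expansion, as one sees by letting $N\to\infty$ for $L=1,2,\dots$ in turn. Put $h_\infty:=(A\sq;\sq)_\infty/(\sq;\sq)_\infty\in\Z[A][[\sq]]$.

\begin{proposition}\label{prop:values}
(1) For $0<|q|<1$, the series $\Phi_\Delta$ continues meromorphically in $\tau$. If also $A\notin q^\Z$, then $\Phi_\Delta(q^{-N},A,q)=W_N/h_N$.

\smallskip\noindent
(2) The sequences $W_N/h_\infty$ and $W_N/h_N$ have the expansions $H_\Delta$ and $\Phi_\Delta$.
\end{proposition}

\begin{proof}
Adding $aN$ to an entry $k_p=-j$ leaves $\sgn(\bk)$ unchanged, and it increases $E(\bk)$ by $\frac ba\binom{aN}2-N(d_p+bj)$. So for each $p$, the terms of \eqref{eq:W} with $k_p=aN-j$ add up to
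\begin{equation}\label{eq:slice}
q^{-N(d_p+bj)}B_{p,j}\,h_{aN-j}.
\end{equation}

(1) The $B_{p,j}$ decay like $|q|^{\epsilon j^2}$ for some $\epsilon>0$. Hence the series in Proposition~\ref{prop:bosonic} converges locally uniformly away from the poles of its terms. Since $h_n=(Aq^{-n};q)_n/(q^{-n};q)_n$, we have
\[
\lim_{\tau\to q^{-N}}\frac{U(\tau^aq^j)}{U(\tau)}=\frac{h_{aN-j}}{a\,h_N}.
\]
By \eqref{eq:slice}, each of the $a$ values of $p$ contributes $W_N/(ah_N)$ to $\Phi_\Delta(q^{-N},A,q)$.

(2) Each $h_n$ with $n\geq0$ is a unit of $\Z[A][[\sq]]$. The power of $\sq$ in the term $\bk$ of \eqref{eq:W} is
\[
\frac ba\sum_{i<l}k_ik_l+\frac1a\sum_id_ik_i.
\]
If the largest entry of $\bk$ is $aN-j$, then that entry is at least $N$, so this power is at least $bjN/a$. Modulo $\sq^{NL}$ we may therefore keep only the terms with $j<aL$. For $N\geq2L$, such a term has exactly one entry greater than $aN-aL$. So $W_N$ is congruent to the sum of \eqref{eq:slice} over all $p$ and all $j<aL$.

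When its coefficients are expanded in $\sq$, the series $U(\tau)$ becomes $(\sq\tau;\sq)_\infty/(A\sq\tau;\sq)_\infty$. Hence $h_n=h_\infty U(\sq^n)$. With $\tau=\sq^N$, we see that \eqref{eq:slice} equals $h_\infty\tau^{d_p+bj}B_{p,j}U(\tau^aq^j)$, and that $h_N=h_\infty U(\tau)$. Now compare with Proposition~\ref{prop:bosonic}, whose terms with $j\geq aL$ are divisible by $\tau^L$.
\end{proof}

\subsection{Products and point counts}\label{sub:RR}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
At $A=0$ we have $h_n=(-1)^nq^{\binom{n+1}2}/(q)_n$. Replace each $k_i$ by $N+k_i$ in \eqref{eq:W}, which multiplies $\sgn$ by $(-1)^{(a-1)N}$. Using $\sum_id_i=\binom a2+ag$, we find that $q^{\delta N^2+gN}W_N/h_N=(q)_NS_N(\Delta)$, where
\[
S_N(\Delta):=\sum_{|\bk|=0}\sgn(\bk)\,\frac{q^{\frac{a+b}{2a}\sum_ik_i^2-\frac1a\sum_id_ik_i}}{\prod_i(q)_{N+k_i}}
\]
and $1/(q)_n=0$ for $n<0$. By Proposition~\ref{prop:values}, part (1) reduces to $S_N(\Delta)=\Cyl_{\Delta,N}$. This is a formula of Gessel and Krattenthaler \cite{GK}, and we check it in our notation.

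The elements that can be added singly to $\Delta$ are the $d_i-a$ with $c_{i,1}>0$. Inclusion--exclusion over the sets $J$ of such elements isolates the chains with $\Delta_1=\Delta$, as in \cite{CW}:
\begin{equation}\label{eq:CW}
\sum_J(-q^N)^{|J|}\Cyl_{\Delta\cup J,N}=\Cyl_{\Delta,N-1}\qquad(N\geq1).
\end{equation}
Both $\Cyl_{\Delta,N}$ and $S_N(\Delta)$ are unchanged when $\Delta$ is translated by $a$, and both equal $1$ for $N=0$. Up to such translations, \eqref{eq:CW} is a finite linear system whose matrix is the identity modulo $q$. So it suffices to verify \eqref{eq:CW} for $S_N$.

The left side inserts the factors $1-q^{N+k_i}$ with $c_{i,1}>0$ into $S_N(\Delta)$, while the right side inserts all $a$ of them. Suppose that $c_{i,1}=0$, and that the factor for $i+1$ is already present, with indices read modulo $a$. Inserting the factor for $i$ then changes nothing. Indeed, $d_{i+1}=d_i+b$, so the terms containing $q^{N+k_i}$ cancel under $(k_i,k_{i+1})\mapsto(k_{i+1}-1,k_i+1)$. At least one $c_{i,1}$ is positive, so all the missing factors can be inserted in turn. This proves (1).

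For (2), let $N\to\infty$ in $S_N(\Delta)$ and use Macdonald's identity \cite{Macdonald}
\[
\sum_{|\bk|=0}\sgn(\bk)\,v^{\frac1a\sum_i(k_i^2/2-ik_i)}\prod_ix_i^{k_i}=(v;v)_\infty^{a-1}\prod_{i<l}\theta(x_l/x_i;v),
\]
with $v=q^{a+b}$ and $x_i=q^{i+c_{0,i}}$.

For (3), let $N_{a,b;N}(q,t)$ be the rank $N$ polynomial of \cite{HJO}. The number of generating submodules is $q^{-\delta N^2}N_{a,b;N}(q,1)$, by \cite[Theorem~1.2]{HJO}; see \cite[(1.7)]{Oblomkov}. The finite identity of Huang, Lau, and Ono \cite[Theorem~1.1]{HLO} states that $N_{a,b;N}(q,1)=(q)_N\Cyl_{\N,N}(q)$. The first claim now follows from (1). The second follows on letting $N\to\infty$, since the matrix count equals $N_{a,b;\infty}(q,1)/(q)_\infty$ by \cite[Theorem~1.4]{HJO}.
\end{proof}

\subsection{Torus knots}\label{sub:knot}

In this subsection $\lambda$ is an ordinary partition, and $\ct(\lambda)$ is the sum of the contents of its cells. Define integers $e_\lambda$ by the Schur expansion $s_{(N)}(z_1^a,z_2^a,\dots)=\sum_\lambda e_\lambda s_\lambda(z)$. The formula of Rosso and Jones \cite{RJ,LZ} is
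\begin{equation}\label{eq:RJ}
\mathcal P_N(\sa,\sq)=\frac1{s_{(N)}}\sum_{|\lambda|=aN}e_\lambda\,\sq^{\frac ba\left(\binom{aN}2-\ct(\lambda)\right)}s_\lambda,
\end{equation}
where the $k$th power sum is specialized to $(1-\sa^k)/(1-\sq^k)$. This formula fixes our choice of mirror image and of the overall monomial.

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
With $\sa=A/q$, the specialization of $s_{(n)}$ is $h_n$. The Cauchy identity gives $e_\lambda=s_\lambda(1,\zeta,\dots,\zeta^{a-1})$ for a primitive $a$th root of unity $\zeta$. So only partitions $\lambda=(\lambda_0,\dots,\lambda_{a-1})$ contribute, and for these $e_\lambda=\sgn(\lambda)$ by the bialternant formula.

For $\Delta=\Gamma$ we have $d_i=ib$ when $0\leq i<a$. Hence $E(\lambda)=\frac ba\ct(\lambda)$, and $E(\bk)$ is symmetric in the numbers $i-k_i$. Expanding each $s_\lambda$ by the Jacobi--Trudi determinant therefore turns the sum in \eqref{eq:RJ} into \eqref{eq:W}. Thus $\mathcal P_N=W_N/h_N$, and Proposition~\ref{prop:values} gives (1) and (2).

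For (3), put $A=\sq$, so that $\sa=\sq^2$ and $h_\infty=1/(1-\sq)$. Now $s_\lambda$ specializes to $s_\lambda(1,\sq)$, and only the partitions $\lambda=(aN-s,s)$ survive. For these, $e_\lambda=\epsilon_s$, where $\epsilon_s$ is $1$ if $s\equiv0\pmod a$, is $-1$ if $s\equiv1\pmod a$, and is $0$ otherwise. We obtain
\[
\frac{W_N}{h_\infty}=\sum_{0\leq s\leq aN/2}\epsilon_s\,\sq^{\frac bas(aN-s+1)}\bigl(\sq^s-\sq^{aN-s+1}\bigr).
\]
By Proposition~\ref{prop:values}\,(2) and the uniqueness of expansions,
\[
H_\Gamma(\tau,q^{-1},q)=\sum_{s\geq0}\epsilon_s\,\tau^{bs}q^{bs(s-1)/a}\bigl(q^{-s}-\tau^aq^{s-1}\bigr).
\]
Substituting $M=bs$ in the first term and $M=bs+a$ in the second gives (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homology}]
We have $\partial\,dX(z)=bzX(z)$ and $\partial\,dY(z)=azY(z)$, so $\partial$ preserves $\Omega_\Gamma$. The derivation $\partial^2$ kills the generators of $\Omega$, so it is zero. Give $F_i$ degree $i$ and $dF_i$ degree $i-1$. Then $\partial$ preserves this degree and the degree in $\tau$, and it lowers the form degree by one. With the first two degrees fixed, $\Omega_\Gamma$ is finite-dimensional. The Euler characteristic of the homology is therefore $H_\Gamma(\tau,q^{-1},q)$.
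\end{proof}

\end{document}
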